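\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\bV}{\overline V}
\newcommand{\Lip}{\mathrm{Lip}_{\rm loc}}
\DeclareMathOperator*{\esssup}{ess.sup}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Attainment sets and the Aronsson-Euler equation]{Minimal attainment sets for general supremal functionals and sufficiency of the Aronsson-Euler equation}
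\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49K30, 49K20, 35D40}

\begin{abstract}
Brizzi and De Pascale proved that, for a class of continuous, coercive, quasi-convex Hamiltonians, an absolute minimizer has the smallest attainment set among all minimizers. We prove this without quasi-convexity, coercivity or continuity in $x$, under one condition on the minimal value. For $H(x,p)$ the condition excludes only countably many values, and under the usual normalization it is necessary. We also prove that viscosity solutions of the Aronsson-Euler equation are absolute minimizers for nondegenerate quasi-convex coercive $H(x,p)$ of class $C^1$, and for every convex coercive $H(p)$. The last statement answers a question of Armstrong, Crandall, Julin and Smart.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open and bounded, let $g\in C(\partial\Omega)$, and let $H=H(x,z,p)$ be a real function on $\Omega\times\R\times\R^d$. For an open set $V\subset\Omega$ put
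\[
X(V):=\Lip(V)\cap C(\bV),\qquad F(v,V):=\esssup_{x\in V}H(x,v(x),Dv(x)).
\]
We study the problem
\begin{equation}\label{prob}
\mu:=\min\{F(v,\Omega): v\in X(\Omega),\ v=g \text{ on }\partial\Omega\}.
\end{equation}
In statements about $\mu$ it is understood that the minimum exists and is finite.

\begin{defn}
A function $u\in\Lip(\Omega)$ is \emph{absolutely minimizing} if $F(u,V)\le F(v,V)$ whenever $V\Subset\Omega$ is open, $v\in X(V)$ and $v=u$ on $\partial V$. If moreover $u\in X(\Omega)$ and $u=g$ on $\partial\Omega$, it is an \emph{absolute minimizer} for \eqref{prob}.
\end{defn}

The \emph{attainment set} of a minimizer $v$ and the \emph{uniqueness set} of the problem are
\begin{align*}
\A(v)&:=\{x\in\Omega: F(v,B)=\mu\text{ for every ball $B\subset\Omega$ centred at }x\},\\
\U&:=\{x\in\Omega:\text{ all minimizers take the same value at }x\}.
\end{align*}
Brizzi and De Pascale \cite{BDP} proved that $\A(u)\subset\A(v)$ for every absolute minimizer $u$ and every minimizer $v$, and that $\A(u)$ is a union of geodesics. (Their definition of $\A$ is compared with ours in Remark \ref{compare}.) Their Hamiltonian $H(x,p)$ is continuous, coercive and quasi-convex, that is, its sublevel sets in $p$ are convex. It also satisfies $H\ge H(\cdot,0)=0$ and two conditions on the growth of the sublevel sets. In that framework the relation between $\A(u)$ and $\U$ is due to Brizzi \cite{Br}; for $H=|p|$ the study of $\U$ goes back to Aronsson \cite{Ar}. Related recent results are the energy maximum principle of \cite{CKM} and the approximation of the Aubry set in \cite{TY}.

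The Aronsson-Euler equation associated with $F$ is
\begin{equation}\label{AE}
A[u]:=\langle D^2u\,H_p,H_p\rangle+(H_x+H_zDu)\cdot H_p=0,
\end{equation}
with the derivatives of $H$ evaluated at $(x,u,Du)$. Absolute minimizers solve it in the viscosity sense when $H(x,p)$ is quasi-convex and $C^1$ \cite{BJW,CWY,WY}, and when $H(p)$ is merely convex and normalized as in \cite{ACJS}. To transfer the minimality of $\A(u)$ to solutions one needs the converse. This was proved by Jensen \cite{J} for $|p|^2$, by Yu \cite{Yu} for convex coercive $H(x,p)$ of class $C^2$, and by Gariepy, Wang and Yu \cite{GWY} for quasi-convex $H(p)$ of class $C^2$. We know of no proof for $H(x,p)$ of class $C^1$. For general convex $H(p)$ the converse is posed as an open problem in the introduction of \cite{ACJS}.

Our only standing assumption, which every continuous $H$ satisfies, is:
\begin{enumerate}
\item[(H)] $H$ is measurable in $x$ and, for each compact $K\subset\Omega$, the functions $H(x,\cdot,\cdot)$, $x\in K$, are uniformly equicontinuous on bounded sets.
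\end{enumerate}
When $H$ does not depend on $z$, we call a level $\lambda$ \emph{regular} if functions with $F\le\lambda$ can be uniformly approximated, on relatively compact subsets, by functions with $F<\lambda$. Definition \ref{regular} covers the general case.

\begin{thmA}
\hfill
\begin{enumerate}[(i)]
\item If $\mu$ is regular, every absolute minimizer $u$ is a minimizer and
\[
\A(u)=\U=\bigcap\{\A(v): v\text{ is a minimizer of \eqref{prob}}\}.
\]
\item If $H=H(x,p)$, all levels but countably many are regular.
\item Let $H=H(x,p)$ and $F(0,V)<\lambda$ for all $V\Subset\Omega$. If $\lambda$ is not regular, there is a Dirichlet problem on an open subset of $\Omega$, with minimal value $\lambda$, for which no attainment set is contained in all the others.
\end{enumerate}
\end{thmA}

Propositions \ref{continuous} and \ref{osgood} give explicit criteria for regularity, and the first one covers the setting of \cite{BDP}.

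For the equation we consider three classes. Here \emph{coercive} means that $H\to+\infty$ as $|p|\to\infty$, locally uniformly in $(x,z)$. \emph{Nondegenerate} means that $H_p$ vanishes only at the global minimum points of $H(x,z,\cdot)$, which is automatic for convex $H$.
\begin{enumerate}[(I)]
\item $H=H(x,p)$ is $C^1$, quasi-convex, coercive and nondegenerate.
\item $H=H(x,z,p)$ is $C^1$, quasi-convex, coercive and nondegenerate, and $H\ge H(\cdot,\cdot,0)=0$.
\item $H=H(p)$ is convex and coercive.
\end{enumerate}

\begin{thmB}
In each of the cases {\rm(I)}, {\rm(II)}, {\rm(III)}, every viscosity solution $u\in C(\Omega)$ of \eqref{AE} is locally Lipschitz and absolutely minimizing.
\end{thmB}

The minimality of the attainment set of solutions follows (Corollary \ref{solutions}). Examples in Section \ref{secmin} show that nondegeneracy cannot be dropped, that our Osgood condition in $z$ is sharp, and that the minimality fails for vector-valued maps. Theorem B does not cover Hamiltonians that both depend on $x$ and are nonsmooth in $p$.

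The use of strict subsolutions in Theorem A is familiar from weak KAM theory \cite{FS}. For Theorem B we compare $u$ with solutions of a perturbed Hamilton-Jacobi equation, in the spirit of \cite{BJW,Yu}. When $H_p$ is not Lipschitz, the usual doubling of variables with $|x-y|^2$ does not give this comparison. The new ingredient is a penalization adapted to $H$, built in the appendix.

\section{Regular levels}

\begin{rmk}\label{facts}
We use the following standard facts on locally Lipschitz functions.
\begin{enumerate}[(i)]
\item $Dv=Dw$ a.e.\ on $\{v=w\}$. Hence upper bounds on $F$ are preserved by finite maxima and minima.
\item The Clarke gradient $\partial^cv(x)$ is the convex hull of the limits of $Dv(x_n)$, where $x_n\to x$ outside any given null set \cite[Chapter 2]{Cl}. It contains $D\phi(x)$ if $\phi$ is differentiable at $x$ and touches $v$ there from below. It contains the limit points of $Dv_{\delta}(y)$ as $(y,\delta)\to(x,0)$, where $v_\delta$ is the mollification of $v$. If $\gamma$ is a $C^1$ curve, then for a.e.\ $s$ we have $(v\circ\gamma)'(s)=q(s)\cdot\dot\gamma(s)$ with $q(s)\in\partial^cv(\gamma(s))$.
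\item Consequently, if $H$ and $\ell$ are continuous and $H(x,v,Dv)\le\ell(x)$ a.e., then $\partial^cv(x)\subset\co\{H(x,v(x),\cdot)\le\ell(x)\}$ for every $x$.
\end{enumerate}
\end{rmk}

\begin{defn}\label{regular}
A level $\lambda\in\R$ is \emph{regular} if, for every open $U\subset\Omega$, every $v\in X(U)$ with $F(v,U)\le\lambda$ and every $\eps>0$, there is $\delta\in(0,\eps]$ with the following property. For each open $V\Subset U$ there are $w^\pm\in X(V)$ such that
\[
F(w^\pm,V)<\lambda,\qquad \delta\le\pm(w^\pm-v)\le\eps\quad\text{on }\bV.
\]
\end{defn}

If $H=H(x,p)$ we may add constants to $w^\pm$. The condition then says that, for all such $U,v,V$, the function $v$ is a uniform limit on $\bV$ of functions $w\in X(V)$ with $F(w,V)<\lambda$.

\begin{prop}\label{countable}
If $H=H(x,p)$, at most countably many levels are not regular.
\end{prop}

\begin{proof}
Suppose the approximation fails at level $\lambda$ for $U,v,V$. Choose a finite union $W$ of balls with rational centres and radii such that $V\subset W\Subset U$. Every $w\in X(W)$ uniformly close to $v$ satisfies
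\[
F(w,W)\ge F(w,V)\ge\lambda\ge F(v,W).
\]
With the uniform distance, $X(W)$ is separable, so we may fix a countable base of its topology. Then $\lambda=\inf_OF(\cdot,W)$ for some member $O\ni v$ of this base. There are only countably many pairs $(W,O)$.
\end{proof}

The next proof uses the pyramids of the theory of differential inclusions, see \cite{DM}.

\begin{prop}\label{continuous}
Let $H=H(x,p)$ be continuous. Suppose that $H(x,D\psi(x))<\lambda$ in $\Omega$ for some $\psi\in C^1(\Omega)$, and that
\begin{equation}\label{noplateau}
\{H(x,\cdot)\le\lambda\}\subset\overline{\co}\,\{H(x,\cdot)<\lambda\}\qquad\text{for all }x\in\Omega.
\end{equation}
Then $\lambda$ is regular.
\end{prop}

\begin{proof}
Replacing $H$ by $H(x,p+D\psi(x))$, we may assume $\psi=0$. Put $O(x):=\co\{H(x,\cdot)<\lambda\}$. The set $\{(x,p):p\in O(x)\}$ is open. Since $0\in O(x)$, we have $t\,\overline{O(x)}\subset O(x)$ for $0<t<1$.

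Let $v\in\Lip(U)$, $F(v,U)\le\lambda$ and $V\Subset U$. By Remark \ref{facts}, \eqref{noplateau} and compactness, for fixed $t$ and small $\delta$ the smooth function $\phi=tv_\delta$ satisfies $D\phi(x)\in O(x)$ on $\bV$. It is enough to approximate $\phi$ within a given $\eps>0$.

For $x\in\bV$, the vector $D\phi(x)$ is interior to the convex hull of finitely many $p_i$ with $H(x,p_i)<\lambda$. So on a small closed ball $B_x$ centred at $x$ we have, for some $c>0$,
\[
\max_iH(y,p_i)<\lambda,\qquad \phi(x)+\min_ip_i\cdot(y-x)\le\phi(y)-c|y-x|.
\]
For small $s>0$, the function $w_x(y):=s+\phi(x)+\min_ip_i\cdot(y-x)$ satisfies $w_x(x)>\phi(x)$, $w_x\le\phi+\eps$ on $B_x$ and $w_x<\phi$ on $\partial B_x$. Cover $\bV$ by finitely many of the open sets $\{y\in B_{x_k}:w_{x_k}>\phi\}$ and put
\[
w(y):=\max\{w_{x_k}(y):y\in B_{x_k}\}.
\]
Then $\phi<w\le\phi+\eps$ on $\bV$. Near each point of $\bV$, $w$ is the maximum of a fixed family of the $w_{x_k}$. Hence $w\in X(V)$ and $F(w,V)<\lambda$.
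\end{proof}

By a \emph{modulus} we mean a continuous nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$.

\begin{prop}\label{osgood}
Suppose that for each $R>0$ there are $c>0$ and a modulus $\omega$ with $\int_0^1ds/\omega(s)=\infty$ such that
\begin{equation}\label{osg}
H(x,z,p)\le\lambda\ \Longrightarrow\ H(x,z',(1-\tau)p)\le\lambda-c\tau+\omega(|z-z'|)
\end{equation}
for all $x\in\Omega$, $|z|,|z'|\le R$ and $\tau\in[0,1]$. Then $\lambda$ is regular.
\end{prop}

\begin{proof}
Given $U,v,\eps$, take $R=\max|v|+1$ and solve $cf'=2\omega(f)$, $f(-R)=\delta$. Since the integral diverges, for small $\delta>0$ we have $\delta\le f\le\min\{\eps,1\}$ and $f'\le1$ on $[-R,R]$. Put $w^\pm:=v\pm f(\mp v)$. Then $Dw^\pm=(1-f'(\mp v))Dv$, and \eqref{osg} gives $F(w^\pm,U)\le\lambda-\omega(\delta)$.
\end{proof}

For example, let $H(x,p)$ be convex or positively $1$-homogeneous in $p$, with $H(\cdot,0)=0$. Then every $\lambda>0$ is regular, without any continuity in $x$.

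\section{Viscosity solutions and absolute minimizers}

\begin{defn}
A continuous function $u$ is a \emph{subsolution} of \eqref{AE} if $A[\phi](x)\ge0$ whenever $\phi\in C^2$ touches $u$ from above at $x$. It is a \emph{supersolution} if $A[\phi](x)\le0$ whenever $\phi$ touches $u$ from below, and a \emph{viscosity solution} if it is both. In case (III), as in \cite{ACJS}, $A[\phi](x)$ is replaced by $\langle D^2\phi(x)\xi,\xi\rangle$, and the inequality is required for at least one subgradient $\xi\in\partial H(D\phi(x))$.
\end{defn}

In case (III) we subtract a linear function from $u$ and a constant from $H$, so that $H\ge H(0)=0$, and we let $H_p$ stand for any subgradient.

Until the proof of Theorem B we fix an open set $V\Subset\Omega$ and a level $\lambda$, and we assume in addition that
\begin{equation}\label{N}
H\text{ is periodic in $z$,}\qquad H(x,z,0)<\lambda\ \text{ on }\bV\times\R.
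\end{equation}
Take any $\lambda_0<\lambda$ with $H(x,z,0)<\lambda_0$ on $\bV\times\R$. There are $c,M>0$ such that, for $x\in\bV$,
\begin{equation}\label{bounds}
H\le\lambda\ \Longrightarrow\ |p|\le M,\qquad\quad
\lambda_0\le H\le\lambda\ \Longrightarrow\ H_p\cdot p\ge c.
\end{equation}
Indeed, in the second case $H_p$ is a nonzero outer normal to a convex set having $0$ in its interior, and compactness gives the uniform bounds. Integrating along rays we get, for $l\in(\lambda_0,\lambda]$ and $\tau\in[0,1]$,
\begin{equation}\label{radial}
H(x,z,p)\le l\ \Longrightarrow\ H(x,z,(1-\tau)p)\le l-\tau\min\{c,l-\lambda_0\}.
\end{equation}

\subsection{Comparison with solutions of a Hamilton-Jacobi equation}

\begin{lem}\label{strict}
Let $\eps>0$, $\lambda_1\in\R$ and $w\in X(V)$ be such that $\ell:=\lambda_1-\eps w$ takes values in $(\lambda_0,\lambda)$. Suppose that $H(x,w,Dw)\le\ell$ a.e., and that $H(y,w(y),D\phi(y))\ge\ell(y)$ whenever $\phi\in C^2$ touches $w$ from below at $y\in V$. Then, for all such $\phi$ and $y$,
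\[
H(y,w(y),D\phi(y))=\ell(y),\qquad A[\phi](y)\le-\eps c.
\]
In case {\rm(III)} the inequality holds for every subgradient.
\end{lem}

\begin{proof}
The equality follows from Remark \ref{facts}.

In cases (I) and (II), put $\widehat H:=H+\eps z$ and suppose that $A[\phi](y)>-\eps c$. By Peano's theorem there is a curve with $\gamma(0)=y$ and $\dot\gamma=H_p(\gamma,\phi(\gamma),D\phi(\gamma))$. The derivative of $\widehat H(\cdot,\phi,D\phi)$ along $\gamma$ at $s=0$ is $A[\phi]+\eps H_p\cdot D\phi>0$. So, for some $\beta>0$ and small $s>0$,
\[
\widehat H(\gamma,\phi(\gamma),D\phi(\gamma))\ge\lambda_1+\beta s.
\]
Let $m:=(w-\phi)\circ\gamma\ge0$. Then $m(0)=0$ and, for a.e.\ $s$,
\[
m'=(q-D\phi(\gamma))\cdot\dot\gamma,\qquad\text{where }\ \widehat H(\gamma,w(\gamma),q)\le\lambda_1.
\]
The limit points of $q(s)$ as $s\to0$ lie in $\{H(y,w(y),\cdot)\le\ell(y)\}$, and $\dot\gamma(0)$ is an outer normal to this convex set at $D\phi(y)$. Hence $\limsup_{s\downarrow0}m'\le0$, and $m(s)=o(s)$. It follows that
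\[
\widehat H(\gamma,\phi(\gamma),q)\le\lambda_1+o(s)<\widehat H(\gamma,\phi(\gamma),D\phi(\gamma)).
\]
Thus $q$ is interior to a convex set that has outer normal $\dot\gamma\ne0$ at $D\phi(\gamma)$. So $m'<0$ for a.e.\ small $s>0$, which contradicts $m\ge0$.

In case (III) let $p=D\phi(y)$, $\xi\in\partial H(p)$ and $\gamma(s)=y+s\xi$. With $q(s)$ as before,
\[
(w\circ\gamma)'-p\cdot\xi\le H(q)-H(p)\le-\eps\,(w(\gamma)-w(y))\le-\eps\,(\phi(\gamma)-\phi(y)).
\]
Integrating and using $\phi\le w$, we find
\[
\phi(\gamma(s))-\phi(y)-s\,p\cdot\xi\le-\tfrac12\eps s^2\,p\cdot\xi+o(s^2).
\]
Therefore $\langle D^2\phi(y)\xi,\xi\rangle\le-\eps\,p\cdot\xi\le-\eps c$.
\end{proof}

The next lemma is proved in the appendix. We write $D^2f[\zeta]$ for $\langle D^2f\,\zeta,\zeta\rangle$.

\begin{lem}\label{penal}
Let $J:\R^d\times\R^d\to\R$ be convex in its second variable, with $J(y,0)=0$ and
\[
|J(y,p)-J(y,p')|\le C|p-p'|,\qquad|J(y,p)-J(y',p)|\le C|p||y-y'|.
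\]
For each $\kappa\in(0,1)$ there are $N>0$ and functions $\Theta=\Theta_T\in C^\infty(\R^d\times\R^d)$, $0<T<1$, with the following properties at each point $(x,y)$, where $p:=D_x\Theta(x,y)$.
\begin{enumerate}[(a)]
\item $|x-y|^2/(4T)-NT\le\Theta\le|x-y|^2/T+NT$.
\item $|p|\le|x-y|/T+N$ and $|D_y\Theta+p|\le NT(1+|p|)$. If $J$ does not depend on $y$, then $D_y\Theta=-p$.
\item Suppose that $\xi_1,\xi_2\in\R^d$ satisfy
\begin{equation}\label{almost}
J(y',p+h)-J(y',p)\ge\xi_i\cdot h-\tfrac12|h|^2-\kappa T\qquad(i=1,2)
\end{equation}
for all $h\in\R^d$ and all $y'$ with $|y'-y|\le NT(1+|p|)$. Then
\[
D^2\Theta[(\xi_1,\xi_2)]\le\kappa\,(2^{d+6}+|\xi_2|^2).
\]
\end{enumerate}
\end{lem}

We also need the theorem on sums \cite[Theorem 3.2]{CIL}, in the following form. Let $u,w$ be continuous, let $\Theta\in C^2$, and let $u(x)-w(y)-\Theta(x,y)$ have a local maximum at $(x,y)$. Then for every $\sigma>0$ there are symmetric matrices $P,Q$ with $(D_x\Theta,P)\in\overline J^{2,+}u(x)$ and $(-D_y\Theta,Q)\in\overline J^{2,-}w(y)$ such that, for all $\xi_1,\xi_2$,
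\begin{equation}\label{sums}
\langle P\xi_1,\xi_1\rangle-\langle Q\xi_2,\xi_2\rangle\le D^2\Theta[(\xi_1,\xi_2)]+\sigma(|\xi_1|^2+|\xi_2|^2).
\end{equation}

\begin{prop}\label{notouch}
Let $u\in C(\bV)$ be a subsolution in $V$ and let $w$ be as in Lemma \ref{strict}. If $u\le w$ in $V$ and $u<w$ on $\partial V$, then $u<w$ in $V$.
\end{prop}

\begin{proof}
Suppose that the compact set $Z=\{u=w\}$ is not empty, and choose an open set $W$ with $Z\subset W\Subset V$.

\emph{Step 1: choice of $J$.} In cases (I) and (II), for $\pi=(x,z,l)\in V\times\R\times(\lambda_0,\lambda)$, let $j(\pi,\cdot)$ be the Minkowski gauge of $\{H(x,z,\cdot)\le l\}$. By \eqref{bounds} and the implicit function theorem, $j$ is $C^1$ in $(\pi,p)$ for $p\neq0$, and
\[
j_p(\pi,p)=\frac{H_p}{H_p\cdot p}\qquad\text{when }H(x,z,p)=l.
\]
Put $\pi(y):=(y,w(y),\ell(y))$ and $J(y,p):=\chi(y)j(\pi(y),p)$, where $0\le\chi\in C_c^\infty(V)$ equals $1$ near $\overline W$. In case (III), let $J=J(p)$ be a convex Lipschitz function that agrees with $H$ on $B(0,M+1)$. In all cases Lemma \ref{penal} applies.

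\emph{Step 2: doubling of variables.} Fix $\kappa\in(0,1)$. The symbols $O$ and $o$ refer to $T\to0$ with $\kappa$ fixed. Let $(x,y)$ maximize $u(x)-w(y)-\Theta_T(x,y)$ on $\overline W\times\overline W$. The maximum is at least $-NT$, while $u(x)-w(y)\le w(x)-w(y)\le C|x-y|$. Hence (a) gives
\[
|x-y|+|u(x)-w(y)|=O(T).
\]
By (b), the vectors $p_1:=D_x\Theta$ and $p_2:=-D_y\Theta$ are bounded and $|p_1-p_2|=O(T)$. Along a sequence $T\to0$, the points $x,y$ tend to a point $x_0\in Z$ and $p_1,p_2$ tend to some $p_0$. In particular the maximum is eventually interior.

Take $P,Q$ as in \eqref{sums} with $\sigma=\kappa$. The subsolution inequality and the conclusions of Lemma \ref{strict} pass to the closures of the jets. In case (III) they do so for at least one subgradient, because $\partial H$ is locally bounded and has closed graph. In particular
\begin{equation}\label{tight}
H(y,w(y),p_2)=\ell(y).
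\end{equation}

\emph{Step 3: case {\rm(III)}.} Here $p_1=p_2$ and $|p_1|\le M$. There are $\xi_1,\xi_2\in\partial H(p_1)=\partial J(p_1)$ with $\langle P\xi_1,\xi_1\rangle\ge0$ and $\langle Q\xi_2,\xi_2\rangle\le-\eps c$. Both satisfy \eqref{almost}. By \eqref{sums} and (c), $\eps c\le C\kappa$ with $C$ independent of $\kappa$. This is false for small $\kappa$.

\emph{Step 4: cases {\rm(I)} and {\rm(II)}.} Put
\[
\pi_1:=(x,u(x),H(x,u(x),p_1)),\qquad\pi_2:=\pi(y),\qquad\xi_i:=j_p(\pi_i,p_i).
\]
Let $|y'-y|\le NT(1+|p_1|)$. By \eqref{tight} we have $p_0\ne0$, and the points $\pi_1,\pi_2,\pi(y')$ are at distance $O(T)$ from each other and tend to $\pi(x_0)$. These estimates, and the ones below, are uniform in $y'$.

We check \eqref{almost} with $p=p_1$. Let $r:=2|\xi_i-j_p(\pi(y'),p_1)|$, so that $r=o(1)$. If $|h|\ge r$, convexity gives
\[
J(y',p_1+h)-J(y',p_1)\ge j_p(\pi(y'),p_1)\cdot h\ge\xi_i\cdot h-\tfrac12|h|^2.
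\]
If $|h|<r$, consider the function $(\pi,p)\mapsto j(\pi,p+h)-j(\pi,p)$. Since $Dj$ is continuous at $(\pi(x_0),p_0)$, its gradient is $o(1)$ on the segment from $(\pi(y'),p_1)$ to $(\pi_i,p_i)$. This segment has length $O(T)$. So, for small $T$,
\[
J(y',p_1+h)-J(y',p_1)=j(\pi_i,p_i+h)-j(\pi_i,p_i)+o(T)\ge\xi_i\cdot h-\kappa T.
\]

By \eqref{bounds}, the $\xi_i$ are bounded independently of $\kappa$. Hence \eqref{sums} and (c) give
\[
\langle P\xi_1,\xi_1\rangle-\langle Q\xi_2,\xi_2\rangle\le C\kappa.
\]
Now divide the two viscosity inequalities by $(H_p\cdot p)^2$. With the continuous function $b:=(H_x+H_zp)\cdot H_p/(H_p\cdot p)^2$, we obtain
\[
\langle P\xi_1,\xi_1\rangle-\langle Q\xi_2,\xi_2\rangle\ge b(y,w(y),p_2)-b(x,u(x),p_1)+\frac\eps C=\frac\eps C+o(1).
\]
The constants $C$ in the last two displays do not depend on $\kappa$. Letting $T\to0$ and then $\kappa\to0$ gives a contradiction.
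\end{proof}

\subsection{Sufficiency of the equation}

We now combine Proposition \ref{notouch} with Perron's method.

\begin{lem}\label{perron}
Let $u\in C(\bV)$ be a subsolution in $V$. Let $v\in X(V)$ satisfy $v=u$ on $\partial V$ and $F(v,V)<\lambda$. Then there is $w\in X(V)$ with $w\ge u$ in $V$, $w=u$ on $\partial V$ and $F(w,V)<\lambda$.
\end{lem}

\begin{proof}
Choose $s\in(0,1)$ small and $\lambda_0$ close to $\lambda$, so that $F(v+st,V)\le\lambda_0$ for all $t\in[0,1]$. Put
\begin{gather*}
R:=1+\max_{\bV}(|u|+|v|),\qquad R':=R+M\operatorname{diam}V,\\
\lambda_1:=\frac{\lambda_0+\lambda}2,\qquad\Delta:=\frac{\lambda-\lambda_0}4,\qquad\eps:=\frac\Delta{R'},\qquad v_t:=\max\{v+st,(2t-1)R\}.
\end{gather*}
Let $\mathcal S_t$ be the set of $w\in X(V)$ such that
\[
w\ge v_t\text{ in }V,\qquad w=v_t\text{ on }\partial V,\qquad H(x,w,Dw)+\eps w\le\lambda_1\ \text{ a.e.}
\]
It contains $v_t$. Its elements satisfy $w\ge-R$, hence $F(w,V)\le\lambda-\Delta$, hence $|Dw|\le M$ and $|w|\le R'$. So $\lambda_1-\eps w$ takes values in $[\lambda_0+\Delta,\lambda-\Delta]$, and $\bigcup_t\mathcal S_t$ is equicontinuous on $\bV$.

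The differential inequality is preserved by maxima. By quasi-convexity and Mazur's lemma it is also preserved by uniform limits. Thus $\mathcal S_t$ has a largest element $w_t$.

The function $w_t$ satisfies the hypotheses of Lemma \ref{strict}. Indeed, suppose that $\phi$ touches $w_t$ from below at $y$ and that $H(\cdot,\phi,D\phi)+\eps\phi<\lambda_1$ at $y$. Replacing $w_t$ near $y$ by $\max\{w_t,\phi+\delta-|\cdot-y|^2\}$, with $\delta>0$ small, gives a larger element of $\mathcal S_t$, which is impossible.

The set of $t\in[0,1]$ with $w_t\ge u$ contains $1$, and it is closed by equicontinuity. Let $t$ be its minimum and suppose $t>0$. Then $w_t>u$ on $\partial V$, hence on $\bV$ by Proposition \ref{notouch}.

Let $\Lambda$ be a Lipschitz constant of $H$ in $z$ for $x\in\bV$ and $|p|\le M$. Choose $k>\Lambda/\min\{c,\Delta\}$ and put $\widetilde w:=w_t-\delta e^{kw_t}$. For small $\delta>0$ we have $u<\widetilde w<w_t$ on $\bV$. Moreover \eqref{radial}, with $\tau=k\delta e^{kw_t}$, gives
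\[
H(x,\widetilde w,D\widetilde w)\le\lambda_1-\eps w_t-\tau\min\{c,\Delta\}+\Lambda\tau/k\le\lambda_1-\eps\widetilde w.
\]
Hence $\max\{\widetilde w,v_{t'}\}\in\mathcal S_{t'}$ for $t'<t$ close to $t$. So $w_{t'}\ge u$, against the choice of $t$. Therefore $t=0$, and we take $w=w_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $V\Subset\Omega$, let $v\in X(V)$ with $v=u$ on $\partial V$, and let $F(v,V)<\lambda<\infty$. We claim that
\begin{equation}\label{claim}
\text{on $\{x\in V:u\ne v\}$, $u$ is locally Lipschitz and $H(x,u,Du)\le\lambda$ a.e.}
\end{equation}

Assume first \eqref{N}; we then prove the claim on all of $V$. The function $-u$ is a subsolution for $H(x,-z,-p)$. So Lemma \ref{perron} gives $w^-\le u\le w^+$, with equality on $\partial V$ and $F(w^\pm,V)<\lambda$. Fix $x_0\in V$ and put
\[
v':=\max\{w^-,\min\{w^+,u(x_0)\}\}.
\]
Then $v'=u$ on $\partial V\cup\{x_0\}$ and $F(v',V)<\lambda$. Lemma \ref{perron}, applied in $V\setminus\{x_0\}$, gives $w\ge u$ with $w(x_0)=u(x_0)$ and $F(w,V)<\lambda$. This $w$ is $M$-Lipschitz on every ball contained in $V$. So $u(y)-u(x_0)\le M|y-x_0|$ whenever $x_0,y$ lie in such a ball. Since $x_0$ is arbitrary, $u\in\Lip(V)$. If $u$ is differentiable at $x_0$, then $Du(x_0)\in\partial^cw(x_0)$, and Remark \ref{facts} gives $H(x_0,u(x_0),Du(x_0))\le\lambda$.

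In case (III), \eqref{N} holds because $\lambda>0$. In case (II) it holds once we replace $H$ by $H(x,\zeta(z),p)$, where $\zeta$ is smooth, periodic and equal to the identity near $u(\bV)\cup v(\bV)$.

In case (I), let $V':=\{x\in V:\pm(u-v)>\delta\}\Subset V$, with $\delta>0$. By Remark \ref{facts}, some mollification $\psi$ of $v$ satisfies $H(x,D\psi)<\lambda$ on $\overline{V'}$. The Hamiltonian $H(x,p+D\psi(x))$ satisfies (I) near $\overline{V'}$ and \eqref{N} on $V'$, and $u-\psi$ solves its Aronsson-Euler equation. We apply the first part of the proof with the competitor $v\pm\delta-\psi$, and let $\delta\to0$. This proves \eqref{claim}.

Given $x_0\in\Omega$, take a ball $B\Subset\Omega$ centred at $x_0$ and $v=u(x_0)-1+k|\cdot-x_0|^2$, with $k$ so large that $v>u$ on $\partial B$. Applying \eqref{claim} in $V=\{x\in B:u>v\}$ shows that $u$ is Lipschitz near $x_0$. Thus $u\in\Lip(\Omega)$. For general $V$ and $v$, \eqref{claim} and Remark \ref{facts}(i) now give $F(u,V)\le\lambda$ for every $\lambda>F(v,V)$.
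\end{proof}

\section{Minimality and structure of the attainment set}\label{secmin}

\begin{proof}[Proof of Theorem A]
(i) Let $v$ be a minimizer and $x\notin\A(v)$. Then $F(v,B)<\mu$ for a ball $B\Subset\Omega$ centred at $x$. Take $\phi\in C_c^\infty(B)$ with $\phi(x)=1$. By (H), $v+t\phi$ is a minimizer for small $t$, so $x\notin\U$. Hence $\U\subset\A(v)$.

Now let $u$ be an absolute minimizer, let $v$ be a minimizer, and suppose $v(x)>u(x)$. Take $0<\eps<v(x)-u(x)$, and let $\delta$ be given by Definition \ref{regular} with $U=\Omega$. The set $V=\{v>u+\delta\}$ contains $x$ and is relatively compact in $\Omega$. The corresponding function $w^-$ satisfies $w^-\le u$ on $\partial V$ and $w^-(x)>u(x)$. So $W=\{y\in V:w^->u\}$ is a neighbourhood of $x$, and $w^-=u$ on $\partial W$. Therefore
\[
F(u,W)\le F(w^-,W)<\mu.
\]
If $v(x)<u(x)$ we argue in the same way with $w^+$. Since $Du=Dv$ a.e.\ on $\{u=v\}$, the function $u$ is a minimizer, and $\A(u)\subset\{u=v\}$. As $v$ is arbitrary, $\A(u)\subset\U$.

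(ii) This is Proposition \ref{countable}.

(iii) Suppose the approximation fails for $U,v,V$, and let
\[
\mathcal S:=\{w\in X(V):F(w,V)<\lambda\}.
\]
We claim that there are $a,b\in\bV$ with
\begin{equation}\label{gap}
v(b)-v(a)>\sup_{w\in\mathcal S}\,(w(b)-w(a)).
\end{equation}
Otherwise, given $\eps>0$, for all $a,b$ there is $w_{ab}\in\mathcal S$ with $w_{ab}(a)=v(a)$ and $w_{ab}(b)>v(b)-\eps$. As in the Stone-Weierstrass theorem, a finite maximum over $b$ followed by a finite minimum over $a$ gives $w\in\mathcal S$ with $|w-v|<\eps$. For small $\eps$ this is excluded.

For an open set $E\subset\R$ put $\theta_E(t):=\int_0^t\mathbf 1_{\R\setminus E}$. Note that $D(\theta_E\circ w)\in\{0,Dw\}$ a.e. Choose $E$ dense and of measure so small that $g:=\theta_E\circ v$ still satisfies \eqref{gap} in place of $v$. Take $V\Subset W\Subset U$, and consider the problem in $\Omega':=W\setminus\{a,b\}$ with datum $g$. We have $F(g,\Omega')\le\lambda$.

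Suppose that an admissible $u$ has $F(u,B)<\lambda$ on some ball $B$ around each point of $\Omega'$. Let $E'$ be a small open neighbourhood of $\{u(a),u(b)\}$. Then $\theta_{E'}\circ u$ is constant near $a$ and near $b$, so it belongs to $\mathcal S$ by compactness of $\bV$. This contradicts \eqref{gap} for $g$. Hence the minimal value is $\lambda$, and every minimizer has a nonempty attainment set.

It remains to see that the attainment sets have empty intersection. Let $x_0\in\Omega'$. By (H) there is $\alpha>0$ such that $\alpha$-Lipschitz functions have $F(\cdot,W)<\lambda$. Take $\rho>0$ with $B:=B(x_0,2\rho/\alpha)\Subset\Omega'$, and a nonempty open interval $I\subset E\cap(v(x_0)-\rho,v(x_0))$. Put
\[
g_1(x):=g(x)+|I\cap(-\infty,v(x))|,\qquad k(x):=g(x_0)+\tfrac12|I|-\alpha|x-x_0|.
\]
Then $Dg_1\in\{0,Dv\}$ a.e. Where $v\le v(x_0)-\rho$ we have $g_1=g$. At the other points outside $B$ we have $k<g(x_0)-\rho\le g$. So $\max\{g,\min\{g_1,k\}\}$ equals $g$ outside $B$ and is a minimizer. It equals $k$ near $x_0$, so its attainment set does not contain $x_0$.
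\end{proof}

\begin{cor}\label{solutions}
Let $u\in C(\overline\Omega)$ be a viscosity solution of \eqref{AE} with $u=g$ on $\partial\Omega$. Assume either that {\rm(I)} or {\rm(III)} holds and $H(x,D\psi)<\mu$ in $\Omega$ for some $\psi\in C^1(\Omega)$, or that {\rm(II)} holds in a neighbourhood of $\overline\Omega$ and $\mu>0$. Then $u$ is a minimizer, and $\A(u)=\U\subset\A(v)$ for every minimizer $v$.
\end{cor}

\begin{proof}
By Theorems A and B it suffices to show that $\mu$ is regular. In the first case \eqref{noplateau} follows from nondegeneracy or from convexity, and Proposition \ref{continuous} applies. In the second case \eqref{radial} holds on $\overline\Omega$ for bounded $z$, with $l=\lambda=\mu$. This gives \eqref{osg} with a linear modulus.
\end{proof}

The description by geodesics in \cite{BDP,Br} also survives without quasi-convexity and without continuity in $x$. For $H=H(x,p)$ set
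\[
d_\lambda(x,y):=\sup\{w(y)-w(x):w\in\Lip(\Omega),\ F(w,\Omega)\le\lambda\}.
\]
Under the assumptions of \cite{BDP} this is the pseudo-distance used there, by \cite[Theorem 3.1]{BDP}.

\begin{prop}\label{geodesics}
Let $\Omega$ be connected and $H=H(x,p)$. Suppose that, for some $\alpha,M>0$,
\[
B(0,\alpha)\subset\{H(x,\cdot)\le\mu\}\subset B(0,M)\qquad\text{for all }x\in\Omega.
\]
Then for each $x_0\in\U$ there is a Lipschitz curve $\gamma:[a,b]\to\overline\Omega$, with endpoints on $\partial\Omega$, such that $x_0\in\gamma((a,b))\subset\U$ and
\[
v(\gamma(t))-v(\gamma(s))=d_\mu(\gamma(s),\gamma(t))=t-s\qquad(a<s<t<b)
\]
for every minimizer $v$.
\end{prop}

\begin{proof}
The function $d_\mu$ satisfies the triangle inequality and $d_\mu(x,y)\ge\alpha|x-y|$. Also $d_\mu(x,y)\le M|x-y|$ when $[x,y]\subset\Omega$. So it is finite and continuous.

Let $x\in\U$ and $B=B(x,h)\Subset\Omega$. For a minimizer $v$ consider the compact set
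\[
Y_v:=\{y\in\partial B:v(y)-v(x)=d_\mu(x,y)\}.
\]
If $Y_v$ were empty, a finite maximum of functions from the definition of $d_\mu$ would give $w$ with $F(w,\Omega)\le\mu$, $w(x)=v(x)$ and $w>v$ on $\partial B$. Replacing $v$ in $B$ by $\min\{v,w-\delta\}$, with $\delta>0$ small, would contradict $x\in\U$. Moreover $Y_v\cap Y_{v'}=Y_{\min\{v,v'\}}$. So all the sets $Y_v$ have a common point, and this point lies in $\U$. In the same way there is $y\in\U\cap\partial B$ with $v(x)-v(y)=d_\mu(y,x)$.

Iterate from $x_0$ in both directions, with fixed $h$, until the distance from $\partial\Omega$ is at most $h$. Each step changes $v$ by an amount in $[\alpha h,Mh]$, so the process stops. By the triangle inequality, $v(y)-v(x)=d_\mu(x,y)$ for any two vertices $x,y$ taken in increasing order. Parametrize the polygon by the values of $v$ at its vertices; it is then $1/\alpha$-Lipschitz. Let $h\to0$ and take a uniform limit along a subsequence. Since $\U$ is closed in $\Omega$, the maximal arc of the limit curve that lies in $\Omega$ and passes through $x_0$ has the required properties.
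\end{proof}

\begin{rmk}\label{compare}
Assume the hypotheses (A)--(E) of \cite{BDP} and $\mu>0$; for $\mu=0$ all attainment sets equal $\Omega$. Hypothesis (E), as it is used in \cite[Proposition 2.9]{BDP}, makes $\{H(x,\cdot)\le\mu\}$ the closure of $\{H(x,\cdot)<\mu\}$. So $\mu$ is regular by Proposition \ref{continuous} with $\psi=0$.

The attainment set $\A_0(v)$ of \cite{BDP} consists of the points $x$ for which no $\lambda<\mu$ satisfies $v-v(x)\le d_\lambda(x,\cdot)$ near $x$. Theorem 3.1 of \cite{BDP}, applied in a small ball, gives $\A_0(v)\subset\A(v)$. Hypothesis (D) gives $d_\lambda<d_\mu$ off the diagonal, so $\U\subset\A_0(v)$ by Proposition \ref{geodesics}. Theorem A therefore yields $\A_0(u)=\A(u)\subset\A_0(v)$, which contains the inclusion proved in \cite{BDP}.
\end{rmk}

We close with four examples that delimit the results.

\begin{exa}
The function $\psi$ in Corollary \ref{solutions} is needed; examples of this type appear in \cite{Yu,TY}. Let $H=p^2-x^2$ on $\Omega=(-1,1)$ and $g=0$, so that $\mu=0$. The function $u=(x^2-1)/2$ is a classical solution of \eqref{AE}, hence an absolute minimizer, and $\A(u)=\Omega$. The minimizer $v=0$ has $\A(v)=\{0\}$.
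\end{exa}

\begin{exa}
The integral condition in Proposition \ref{osgood} is sharp. Let $\omega$ be a concave modulus with $\int_0^1ds/\omega<\infty$, and take
\[
\Omega=(0,1),\qquad g(x)=x,\qquad H(x,z,p)=\frac{|p|}{1+\omega((z-x)_+)}.
\]
Then \eqref{osg} holds with $\lambda=c=1$. If $F(w,(a,b))<1$, the function $w-x$ is strictly decreasing wherever it lies below some positive threshold, so it cannot vanish at both $a$ and $b$. Hence $\mu=1$, and $u(x)=x$ is an absolute minimizer with $\A(u)=\Omega$. Let $y$ solve $y'=\omega(y)$ with $y(0)=0$ and $y(x)>0$ for $x>0$. The function that equals $x+y(x)$ until it reaches $1$, and is constant afterwards, is a minimizer. Its attainment set omits a neighbourhood of $1$.
\end{exa}

\begin{exa}
Nondegeneracy is needed in Theorem B. On $\Omega=(1,2)$ let $H=(p^2-x)^3+x^3$. This Hamiltonian is smooth, coercive and strictly increasing in $|p|$, and $H(x,0)=0$. For $u=\frac23x^{3/2}$ we have $H_p(x,u')=0$, so $u$ solves \eqref{AE}. But $H(x,u')=x^3$ on $[a,b]\subset\Omega$ is maximal only at $b$. Adding $t(x-a)(b-x)$ to $u$, with $t>0$ small, lowers $F(\cdot,(a,b))$.
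\end{exa}

\begin{exa}
The minimality fails for maps into $\R^2$, even when $H$ is the Euclidean (Frobenius) norm of the gradient. For the operator norm, compare the examples of Sheffield and Smart \cite{SS}. Let $\Omega=(0,2\pi)\times(-1,1)$ and $u=(\cos x_1,\sin x_1)$, so that $|Du|=1$.

Let $V\subset\Omega$ be open and nonempty, and let $w=u$ on $\partial V$. Let $a$ be a point of $\bV$ farthest from $(0,-R)$, and let $\tau$ be a unit vector orthogonal to $a-(0,-R)$. Through points of $V$ close to $a$ there pass arbitrarily short segments of direction $\tau$ that lie in $V$ and have endpoints on $\partial V$. Hence $F(w,V)\ge|Du(a)\tau|=|\tau_1|$, and this tends to $1$ as $R\to\infty$. So $\mu=1$, $u$ is an absolute minimizer, and $\A(u)=\Omega$.

Now let $f=(1-x_2^2)^2/100$ and $v=(1-f)u+f\,(1,0)$. Then $v=u$ on $\partial\Omega$ and
\[
|Dv|^2\le1-f+4(f')^2\le1-\tfrac{36}{100}f<1\qquad\text{in }\Omega.
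\]
So $v$ is a minimizer with $\A(v)=\emptyset$.
\end{exa}

\appendix
\section{Construction of the penalization}

We take for $\Theta$ the Legendre transform of a logarithmic Laplace transform. The same device defines the entropic barrier of Bubeck and Eldan \cite{BE} in convex optimization.

\begin{proof}[Proof of Lemma \ref{penal}]
Below, $C$ depends only on $J$ and $d$. Put $\eta:=\kappa T$ and
\[
L(y,q):=\max_{p}\{p\cdot q-J(y,p)-\tfrac12|p|^2\}.
\]
The maximizer is unique and lies within distance $C$ of $q$. So $L$ is convex and $C^1$ in $q$, it is $C(1+|q|)$-Lipschitz in $y$, and
\[
|L_q-q|\le C,\qquad\tfrac14|q|^2-C\le L\le|q|^2+C.
\]
Define
\begin{align*}
G_0(y',p)&:=\eta\log\int_{\R^d}\exp\Big(\frac{p\cdot q-L(y',q)}\eta\Big)\,dq,\\
G(y,p)&:=\eta\log\int_{\R^d}\exp\Big(\frac{G_0(y',p)}\eta-\frac{|y'-y|^2}{2T^2}\Big)\frac{dy'}{(2\pi T^2)^{d/2}}.
\end{align*}
For fixed $(y,p)$, let $\E$ and $\Var$ refer to the probability measure in $(y',q)$ with density proportional to
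\[
\exp\Big(\frac{p\cdot q-L(y',q)}\eta-\frac{|y'-y|^2}{2T^2}\Big).
\]
Differentiation under the integral shows that $G$ is smooth, that $G_p=\E q$, and that
\begin{equation}\label{hess}
\begin{split}
T\,D^2G[(a,k)]&=T\eta\Var\Big(\frac{k\cdot q}\eta+\frac{a\cdot y'}{T^2}\Big)-\kappa|a|^2\\
&\ge\frac1\kappa\,\E\Var(k\cdot q\mid y')-\kappa|a|^2.
\end{split}
\end{equation}
In particular $G_{pp}$ is positive definite.

\emph{Step 1: first order bounds.} Integration by parts in $q$ gives
\[
\E(L_q\mid y')=p,\qquad\E(q\cdot(L_q-p)\mid y')=d\eta.
\]
Hence $|G_p-p|\le C$ and $\E(|q|^2\mid y')\le C(1+|p|)^2$. By Jensen's inequality,
\[
G_0(y'',p)-G_0(y',p)\ge\E\big(L(y',q)-L(y'',q)\mid y'\big)\ge-C(1+|p|)|y''-y'|.
\]
So $G_0$, and therefore $G$, is $C(1+|p|)$-Lipschitz in its first variable. Integration by parts in $y'$ now gives
\[
T^{-2}\,\E|y'-y|^2\le d+C(1+|p|)\,\eta^{-1}\,\E|y'-y|.
\]
By Chebyshev's inequality, for $N$ large depending only on $J,d,\kappa$,
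\begin{equation}\label{half}
|y'-y|\le NT(1+|p|)\quad\text{with probability at least }\tfrac12.
\end{equation}
The bounds on $L$ give $|G(y,0)|\le C$, and so $\frac14|p|^2-C\le G\le|p|^2+C$.

\emph{Step 2: definition of $\Theta$.} Put
\[
\Theta(x,y):=\max_p\{p\cdot(x-y)-TG(y,p)\}.
\]
The maximizer $p$ is the unique solution of $x-y=TG_p(y,p)$, and it depends smoothly on $(x,y)$. We have $D_x\Theta=p$ and $D_y\Theta=-p-TG_y$. Properties (a) and (b) follow from Step 1, after enlarging $N$.

Let $k$ be the derivative of the maximizer in the direction $(\xi_1,\xi_2)$, and differentiate $\Theta$ twice in this direction. The terms containing the second derivative of the maximizer cancel, which leaves
\begin{equation}\label{second}
D^2\Theta[(\xi_1,\xi_2)]=2k\cdot(\xi_1-\xi_2)-T\,D^2G[(\xi_2,k)].
\end{equation}

\emph{Step 3: proof of {\rm(c)}.} Fix $y'$ as in \eqref{half}. Let $f$ be the conditional density of $q$ given $y'$, which is log-concave, and let $m$ be its mean. Put $q_i:=p+\xi_i$. By \eqref{almost} and the definition of $L$, for every $q$,
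\[
p\cdot q_i-L(y',q_i)\ge J(y',p)+\tfrac12|p|^2-\eta\ge p\cdot q-L(y',q)-\eta.
\]
Thus $f(q_i)\ge e^{-1}f(q)$, and log-concavity gives $f(\frac{q_i+q}2)\ge\frac12f(q)$. Changing variables and using Jensen's inequality, we get
\begin{align*}
\Var(k\cdot q\mid y')&=2^{-d}\int\Big(k\cdot\Big(\frac{q_i+q}2-m\Big)\Big)^2f\Big(\frac{q_i+q}2\Big)\,dq\\
&\ge2^{-d-3}\,(k\cdot(q_i-m))^2.
\end{align*}
Put $t:=k\cdot(\xi_1-\xi_2)=k\cdot(q_1-q_2)$. The estimates for $i=1,2$ together give $\Var(k\cdot q\mid y')\ge2^{-d-5}t^2$. From \eqref{hess}, \eqref{half} and \eqref{second} we conclude that
\[
D^2\Theta[(\xi_1,\xi_2)]\le2t-\frac{t^2}{2^{d+6}\kappa}+\kappa|\xi_2|^2\le\kappa\,(2^{d+6}+|\xi_2|^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} C. Brizzi and L. De Pascale, \emph{A property of Absolute Minimizers in $L^\infty$ Calculus of Variations and of solutions of the Aronsson-Euler equation}, arXiv:2107.00081.

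\bibitem{Br} C. Brizzi, \emph{On functions with given boundary data and convex constraints on the gradient}, arXiv:2209.01462.

\bibitem{Ar} G. Aronsson, \emph{Extension of functions satisfying Lipschitz conditions}, Ark. Mat. 6 (1967), 551--561.

\bibitem{CKM} S. Carano, N. Katzourakis and R. Moser, \emph{Energy maximum principle for vectorial higher order absolute minimisers in $L^\infty$ and $L^p$}, arXiv:2606.07767.

\bibitem{TY} H. V. Tran and Y. Yu, \emph{$L^\infty$ variational approximation of the Aubry set}, arXiv:2609.01557.

\bibitem{BJW} E. N. Barron, R. R. Jensen and C. Y. Wang, \emph{The Euler equation and absolute minimizers of $L^\infty$ functionals}, Arch. Ration. Mech. Anal. 157 (2001), 255--283.

\bibitem{CWY} M. G. Crandall, C. Wang and Y. Yu, \emph{Derivation of the Aronsson equation for $C^1$ Hamiltonians}, Trans. Amer. Math. Soc. 361 (2009), 103--124.

\bibitem{WY} C. Wang and Y. Yu, \emph{Aronsson's equations on Carnot-Carath\'eodory spaces}, Illinois J. Math. 52 (2008), 757--772.

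\bibitem{ACJS} S. N. Armstrong, M. G. Crandall, V. Julin and C. K. Smart, \emph{Convexity criteria and uniqueness of absolutely minimizing functions}, Arch. Ration. Mech. Anal. 200 (2011), 405--443.

\bibitem{J} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Ration. Mech. Anal. 123 (1993), 51--74.

\bibitem{Yu} Y. Yu, \emph{$L^\infty$ variational problems and Aronsson equations}, Arch. Ration. Mech. Anal. 182 (2006), 153--180.

\bibitem{GWY} R. Gariepy, C. Wang and Y. Yu, \emph{Generalized cone comparison principle for viscosity solutions of the Aronsson equation and absolute minimizers}, Comm. Partial Differential Equations 31 (2006), 1027--1046.

\bibitem{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton-Jacobi equation}, Invent. Math. 155 (2004), 363--388.

\bibitem{Cl} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.

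\bibitem{DM} B. Dacorogna and P. Marcellini, \emph{Implicit Partial Differential Equations}, Birkh\"auser, 1999.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{SS} S. Sheffield and C. K. Smart, \emph{Vector-valued optimal Lipschitz extensions}, Comm. Pure Appl. Math. 65 (2012), 128--154.

\bibitem{BE} S. Bubeck and R. Eldan, \emph{The entropic barrier: a simple and optimal universal self-concordant barrier}, Proceedings of the 28th Conference on Learning Theory, 2015.

\end{thebibliography}

\end{document}
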